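\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\II}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dhat}{\widehat{\delta}}
\newcommand{\Cg}{\mathcal{C}_g}
\newcommand{\cg}{\overline{C}_g}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

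\title[Exact upper bounds for copulas with several given sections]{Exact upper bounds for copulas with several given sections: a formula for two, undecidability for three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how far the problem of exact bounds for bivariate copulas with prescribed sections can be solved. For sections along any two increasing curves we give an existence criterion and an explicit formula for the exact upper bound. For three curves we prove that the exact upper bound is undecidable, even if one curve is the diagonal and all data are piecewise linear with rational coefficients. If the value at one further point is also prescribed, the bound can be a noncomputable number. Up to rational affine maps, the numbers that occur are exactly the upper semicomputable ones.
\end{abstract}

\maketitle

\section{Introduction}

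When the marginal distributions of two random variables are known and their dependence is known only in part, each joint probability is confined to an interval, and one would like to know its endpoints. By Sklar's theorem this is a question about copulas. In its most studied form, a copula is given on a subset $S$ of the unit square, and the task is to find its extreme values at points outside $S$.

For quasi-copulas the task has been completed for every compact set $S$. The answer is given by the improved Fr\'echet--Hoeffding bounds of Tankov \cite{Ta11}, see also \cite{LuPa17}. These bounds are exact for copulas under monotonicity assumptions on $S$ \cite{Ta11,BeJiVa12}, but not in general \cite{BaEA22}. Duality describes the exact upper bound for copulas as an infimum over a family of inequalities \cite{BaEA22}, and related criteria appear in \cite{OmSt20}. For finite $S$ this is a linear program. For infinite $S$ the infimum has had to be evaluated case by case.

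The basic case is that of a given diagonal section $\delta$. The exact lower bound is then the Bertino copula \cite{FrNe02}. The exact upper bound was asked for in \cite{NeEA08} and found by Kokol Bukov\v{s}ek, Moj\v{s}kerc and Stopar \cite{KoMoSt24}. With $\dhat(t)=t-\delta(t)$ and $x\le y$, it equals
\begin{equation}\label{eq:KMS}
\min\Big\{x,\ y-\tfrac12\big(\dhat(x)+\dhat(y)+\tv_x^y(\dhat)\big)\Big\},
\end{equation}
where $\tv$ denotes total variation. Ouyang, Sun and Zhang \cite{OuSuZh} extended this formula to a section along any one track, that is, the graph of an increasing homeomorphism of the unit interval. The undominated copulas with one track section are described in \cite{OmSk}, and sub-track sections are treated in \cite{XiZo}. The existence of copulas with one increasing and one decreasing section is studied in \cite{FeUb17}. To our knowledge, the exact upper bound was not known for two tracks.

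The aim of this paper is to decide whether the way from \eqref{eq:KMS} towards general sets $S$ can be continued. We show that it can be continued by exactly one step. For two arbitrary tracks we find an existence criterion and an explicit formula for the exact upper bound (Theorem~\ref{th:two}). If the two tracks meet only at their endpoints and the data are piecewise linear with rational coefficients, the formula is a finite computation.

For three tracks and data of the same kind, no algorithm can compare the exact upper bound with a given rational number (Theorem~\ref{th:three}). The tracks may be fixed in advance, with the diagonal as the middle one. If one further value of the copula is prescribed, the bound can be a number that no algorithm approximates to arbitrary precision. Formulas may still exist for special configurations, but there is no effective counterpart of the improved Fr\'echet--Hoeffding bounds that is exact for copulas on general sets. This holds although the problem is convex and two-dimensional.

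The negative result rests on the solution of Hilbert's tenth problem \cite{Ma70,Da73}. Encoding polynomials by linear recursions on words is a classical device from the theory of weighted automata \cite{SaSo78}. Our reduction to equations with unit coefficients is in the spirit of \cite{DeOn06}, and our use of two increasing maps to carry arbitrary connections resembles the two-queue layouts of \cite{DuWo05}. The description of the attainable numbers is modelled on the theorem of Hochman and Meyerovitch on entropies \cite{HoMe10}.

Section~\ref{sec:pre} fixes the notation. In Section~\ref{sec:two} we reduce the problem for any number of tracks to one about univariate functions and solve it for two tracks. In Section~\ref{sec:code} we translate Diophantine equations into monotonicity conditions on a single Lipschitz function. In Section~\ref{sec:three} we realize these conditions by three sections.

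\section{Preliminaries}\label{sec:pre}

We write $\II=[0,1]$ and $t^\pm=\max\{\pm t,0\}$, and $\id$ is the identity map. The words \emph{increasing} and \emph{decreasing} are used in the weak sense. A \emph{copula} is a function on $\II^2$ that is grounded, has uniform marginals and is $2$-increasing. Equivalently, it is the distribution function of a pair of random variables that are uniform on $\II$. The set of copulas is compact in the supremum norm, see \cite{DuSe16}.

\begin{definition}
A \emph{track} is an increasing homeomorphism $\varphi$ of $\II$, which we identify with its graph. The \emph{section} of a copula $C$ along $\varphi$ is the function $x\mapsto C(x,\varphi(x))$. Given tracks $\varphi_1\ge\dots\ge\varphi_k$ and functions $g=(g_1,\dots,g_k)$, let $\Cg$ be the set of copulas whose section along $\varphi_i$ is $g_i$ for each $i$. We call $g$ \emph{compatible} if $\Cg\ne\emptyset$, and then the \emph{exact upper bound} is
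$$\cg(x,y)=\max\{C(x,y)\colon C\in\Cg\}.$$
\end{definition}

The ordering of the tracks is no restriction, since sorting their values pointwise gives tracks with the same union. We call the tracks \emph{separated} if $\varphi_1>\dots>\varphi_k$ on $(0,1)$. A function is \emph{polygonal} if it is continuous and piecewise linear, with finitely many pieces whose endpoints have rational coordinates.

For functions $F,G$ on an interval we write $F\preceq G$ if $G-F$ is increasing. If $F$ is continuous and of bounded variation, its positive and negative variations are
$$V^\pm F(x)=\tfrac12\big(\tv_0^x(F)\pm(F(x)-F(0))\big).$$
They are continuous and increasing, and $V^+F-V^-F=F-F(0)$. By minimality of the Jordan decomposition,
\begin{equation}\label{eq:jordan}
0\preceq G\ \text{ and }\ F\preceq G\quad\Longleftrightarrow\quad V^+F\preceq G.
\end{equation}

A real number is \emph{lower} (\emph{upper}) \emph{semicomputable} if it is the limit of a computable increasing (decreasing) sequence of rationals. It is \emph{computable} if some algorithm approximates it to any requested precision. If $\mathcal{E}\subseteq\NN$ is computably enumerable and undecidable, then $\sum_{e\in\mathcal{E}}4^{-e-1}$ is lower semicomputable and not computable. We need the following theorem of Davis, Putnam, Robinson and Matiyasevich.

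\begin{theorem}[\cite{Ma70,Da73}]\label{th:MRDP}
For every computably enumerable set $\mathcal{E}\subseteq\NN_0^2$ there is a polynomial $P$ with integer coefficients in $d\ge2$ variables such that $(\nu_1,\nu_2)\in\mathcal{E}$ if and only if $P(\nu_1,\dots,\nu_d)=0$ for some $\nu_3,\dots,\nu_d\in\NN_0$.
\end{theorem}

\section{Copulas with two prescribed sections}\label{sec:two}

We begin with a reduction that is valid for any tracks $\varphi_1\ge\dots\ge\varphi_k$. They cut the square into $k+1$ regions, and we record the marginals of the mass in each region. For one track, this idea is close to the parametrization in \cite{OmSk}.

\begin{definition}
A \emph{splitting} is a family of increasing functions $X_0,\dots,X_k$, $Y_0,\dots,Y_k$ on $\II$ that vanish at $0$ and satisfy
\begin{enumerate}[(S1)]
\item $\sum_jX_j=\sum_jY_j=\id$, and $X_j(1)=Y_j(1)$ for all $j$;
\item $Y_{i-1}\circ\varphi_i\le X_{i-1}$ and $X_i\le Y_i\circ\varphi_i$ for $1\le i\le k$.
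\end{enumerate}
We put $A_i=\sum_{j\ge i}X_j$ and call $g_i=A_i+\sum_{j<i}Y_j\circ\varphi_i$, $1\le i\le k$, the \emph{sections} of the splitting.
\end{definition}

By (S1) all these functions $X_j$, $Y_j$, $A_i$ are $1$-Lipschitz. For $0\le i\le k+1$ define
$$c_i(x,y)=\sum_{j<i}Y_j(y)+\sum_{j\ge i}X_j(x).$$
Then $c_0=x$, $c_{k+1}=y$, and
\begin{equation}\label{eq:ci}
c_i(x,y)=g_i(z_i)-A_i(z_i)+A_i(x),\qquad z_i=\varphi_i^{-1}(y),\quad 1\le i\le k.
\end{equation}

\begin{proposition}\label{pr:split}
\begin{enumerate}[$(i)$]
\item For every splitting, the function
$$C_*(x,y)=\sum_{j=0}^k\min\{X_j(x),Y_j(y)\}$$
is a copula with the sections of the splitting. We have $C_*\le c_i$ for all $i$, and $C_*(x,y)=\min\{c_i,c_{i+1}\}$ if $\varphi_{i+1}(x)\le y\le\varphi_i(x)$, where $\varphi_0=1$ and $\varphi_{k+1}=0$.
\item For every copula $C$ there is a splitting with the same sections such that $C\le C_*$.
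\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$: Each summand is grounded and $2$-increasing, and the marginals are uniform by (S1). Clearly $C_*\le c_i$. By (S2), the $j$-th summand equals $X_j(x)$ if $j\ge1$ and $y\ge\varphi_j(x)$, and it equals $Y_j(y)$ if $j<k$ and $y\le\varphi_{j+1}(x)$. This gives both the sections and the last claim.

$(ii)$: Let $(\xi,\eta)$ have distribution function $C$. Let $D_j$ be the event that $\eta\le\varphi_i(\xi)$ holds for exactly $j$ of the indices $1\le i\le k$. Put
$$X_j(x)=\PP(D_j,\ \xi\le x),\qquad Y_j(y)=\PP(D_j,\ \eta\le y).$$
Then (S1) holds. On $D_j$ with $j\ge i$, the inequality $\xi\le x$ implies $\eta\le\varphi_i(x)$. On $D_j$ with $j<i$ the converse implication holds. This proves (S2) and the equality of the sections. Finally, $\PP(D_j,\ \xi\le x,\ \eta\le y)\le\min\{X_j(x),Y_j(y)\}$, and we sum over $j$.
\end{proof}

For $1\le i<k$ put
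$$T_i=\varphi_{i+1}^{-1}\circ\varphi_i\ge\id,\qquad h_i=g_{i+1}\circ T_i-g_i.$$
The definition of the sections gives $Y_i\circ\varphi_i=h_i+A_i-A_{i+1}\circ T_i$, and hence
\begin{align}
Y_i\circ\varphi_i-X_i&=h_i-(A_{i+1}\circ T_i-A_{i+1}),\label{eq:up}\\
X_i\circ T_i-Y_i\circ\varphi_i&=(A_i\circ T_i-A_i)-h_i.\label{eq:low}
\end{align}
The two conditions in (S2) that involve $X_i$ and $Y_i$ say that these two functions are non-negative.

Now let $k=2$, $T=T_1$ and $h=h_1$. We assume that $g_1,g_2$ are continuous and increasing, with $0\le g_i\le\min\{\id,\varphi_i\}$ and $g_i(1)=1$, as is necessary for compatibility. Define
$$K=V^+(g_2-\varphi_2),\qquad U=\id-V^+(\id-g_1),\qquad L=K+V^+(K\circ T-K-h).$$
For a step function $\chi$ put $\psi(\chi)=\int\chi^+\,dL-\int\chi^-\,dU$. We call the intervals $W_u=[u,T(u)]$ \emph{windows}, and set
\begin{equation}\label{eq:Lambda}
\Lambda(x,z)=\sup\Big\{\sum_{i=1}^mh(u_i)+\psi\Big(\one_{[x,z]}-\sum_{i=1}^m\one_{W_{u_i}}\Big)\colon m\ge0,\ u_1,\dots,u_m\in\II\Big\}.
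\end{equation}
For $z<x$ the symbol $\one_{[x,z]}$ stands for $-\one_{[z,x]}$. The quantity $\Lambda$ takes over the role of the total variation in \eqref{eq:KMS}.

\begin{theorem}\label{th:two}
The pair $g=(g_1,g_2)$ is compatible if and only if
$$L\preceq U\qquad\text{and}\qquad K\circ T-K\le h\le U\circ T-U.$$
In this case, with $z_i=\varphi_i^{-1}(y)$,
$$\cg(x,y)=\begin{cases}
\min\{x,\ g_1(z_1)-\Lambda(x,z_1)\};& y\ge\varphi_1(x),\\
\min\{g_1(z_1)-U(z_1)+U(x),\ g_2(z_2)-K(z_2)+K(x)\};&\varphi_2(x)\le y\le\varphi_1(x).
\end{cases}$$
For $y\le\varphi_2(x)$, the bound is given by the first formula at the point $(y,x)$ for the tracks $\varphi_2^{-1}\ge\varphi_1^{-1}$ and the sections $g_2\circ\varphi_2^{-1}$, $g_1\circ\varphi_1^{-1}$.
\end{theorem}

\begin{proof}
A splitting with sections $g$ is determined by $A_1$ and $A_2$ through
\begin{align*}
X_0&=\id-A_1,& X_1&=A_1-A_2,& X_2&=A_2,\\
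Y_0\circ\varphi_1&=g_1-A_1,& Y_1\circ\varphi_1&=h+A_1-A_2\circ T,& Y_2\circ\varphi_2&=\varphi_2-g_2+A_2.
\end{align*}
Conversely, let $A_1,A_2$ be any functions vanishing at $0$, and define $X_j,Y_j$ by these formulas. Then (S1) holds, and so do the conditions in (S2) on $X_0,Y_0$ and $X_2,Y_2$, by our assumptions on $g$. By \eqref{eq:jordan}, \eqref{eq:up} and \eqref{eq:low}, we obtain a splitting if and only if
\begin{equation}\label{eq:cond}
K\preceq A_2\preceq A_1\preceq U,\qquad A_2\circ T-h\preceq A_1,\qquad A_2\circ T-A_2\le h\le A_1\circ T-A_1.
\end{equation}
Since $T$ is increasing and $T\ge\id$, these conditions remain true when $A_2$ is replaced by $K$, and also when $A_1$ is replaced by $U$. For $A_2=K$ they reduce, by \eqref{eq:jordan}, to $K\circ T-K\le h$ and
\begin{equation}\label{eq:adm}
L\preceq A_1\preceq U,\qquad A_1\circ T-A_1\ge h.
\end{equation}
Taking $A_1=U$ gives the criterion for compatibility.

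Assume that it holds. If $\varphi_2(x)\le y\le\varphi_1(x)$, then $z_1\le x\le z_2$. By \eqref{eq:ci} and \eqref{eq:cond}, both $c_1(x,y)$ and $c_2(x,y)$ are largest for $A_1=U$ and $A_2=K$. Proposition~\ref{pr:split} now gives the second formula.

If $y\ge\varphi_1(x)$, then $C_*(x,y)=\min\{x,c_1\}$. So we must show that the minimum of $A_1(z_1)-A_1(x)$ under \eqref{eq:adm} is $\Lambda(x,z_1)$. Let $A_1$ satisfy \eqref{eq:adm}, let $t\in\II$, and put $\chi=\one_{[x,t]}-\sum_i\one_{W_{u_i}}$. Then
$$A_1(t)-A_1(x)=\sum_i\big(A_1(T(u_i))-A_1(u_i)\big)+\int\chi\,dA_1\ge\sum_ih(u_i)+\psi(\chi).$$
Thus $A_1(t)-A_1(x)\ge\Lambda(x,t)$. As $U$ satisfies \eqref{eq:adm}, we see that $\Lambda(x,t)$ is finite and $\Lambda(x,x)=0$.

The functional $\psi(\chi)=\int\chi\,dL-\int\chi^-\,d(U-L)$ is superadditive. Applying this with $\pm\one_{[s,t]}$ as one summand, we get
$$L(t)-L(s)\le\Lambda(x,t)-\Lambda(x,s)\le U(t)-U(s)\qquad\text{for }s\le t.$$
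Adding the window $W_u$ to a family in \eqref{eq:Lambda} shows that $\Lambda(x,T(u))\ge\Lambda(x,u)+h(u)$. Hence $A_1=\Lambda(x,\cdot)-\Lambda(x,0)$ satisfies \eqref{eq:adm}, and it attains the required minimum. The case $y\le\varphi_2(x)$ follows by transposition.
\end{proof}

If the two tracks and their sections coincide, then $T=\id$, $h=0$ and $\Lambda(x,z)=K(z)-K(x)$ for $x\le z$. This gives the theorem of \cite{OuSuZh}. For the diagonal we have $K=V^-\dhat$, and we recover \eqref{eq:KMS}.

\begin{corollary}\label{co:alg}
For two separated polygonal tracks and polygonal sections, an algorithm decides compatibility. For compatible sections, the value of $\cg$ at a rational point is rational, and an algorithm finds it exactly.
\end{corollary}

\begin{proof}
The functions $T,h,K,U,L$ are polygonal and can be computed from the data. So we only need to evaluate $\Lambda(x,z)$ for rational $0<x\le z<1$. Suppose that, in a family of windows, the set $W_{u_i}\cap[x,z]$ is covered by the other windows. Then the argument of $\psi$ in \eqref{eq:Lambda} is at most $-1$ on $W_{u_i}$. Deleting this window changes the expression by $U(T(u_i))-U(u_i)-h(u_i)\ge0$.

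We may therefore assume that each window contains a point of $[x,z]$ that lies in no other window. Then no point lies in three windows. Every window has length at least $\min\{T(u)-u\colon T^{-1}(x)\le u\le z\}>0$, which gives a computable bound on $m$. For fixed $m$ we maximize a continuous piecewise linear function with rational coefficients over $\II^m$.
\end{proof}

The next example shows that two nearby sections can say much more than either of them.

\begin{example}
Let $C$ be the average of the copulas of $(\xi,\xi\pm\frac13\bmod1)$, where $\xi$ is uniform. Then $C(x,y)=\frac{x+y}2-\frac13$ on $[\frac13,\frac23]^2$. Fix $0<\tau<\frac19$, let $\varphi_2=\id$, and let $\varphi_1\ge\id$ be a track with $\varphi_1(u)=u+\tau$ on $[\frac13,\frac23]$. Let $g$ consist of the sections of $C$. On $[\frac13,\frac23-\tau]$ we have $h=\frac\tau2$, $L'=0$ and $U'=1$.

Suppose that $\frac13+\tau\le x$ and $x+\tau\le y\le\frac23-\tau$. As in the previous proof, only windows that meet $[x,z_1]$ matter, and it is best to place them side by side. Hence $\Lambda(x,z_1)=\max_m\big(\frac{m\tau}2-(m\tau-z_1+x)^+\big)$, and
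$$\cg(x,y)=\tfrac{x+y}2-\tfrac13+\tfrac12\dist(y-x,\tau\ZZ).$$
This is within $\frac\tau4$ of $C(x,y)$. The exact bounds for the two sections taken separately are $y-\frac13-\frac\tau2$ and $y-\frac13$.
\end{example}

\section{Diophantine equations and monotonicity conditions}\label{sec:code}

No copulas appear in this section. We work with two kinds of systems.

\begin{definition}
A \emph{word system} has unknown functions $x_1,\dots,x_n$ with values in $\II$, defined on the finite words over an alphabet $\{1,\dots,d\}$. It consists of
\begin{enumerate}[(i)]
\item finitely many affine equations with rational coefficients in the quantities $x_i(w)$ and $x_i(aw)$, $1\le a\le d$, each required for all words $w$, and
\item prescribed rational values for some of the $x_i(\emptyset)$, where $\emptyset$ is the empty word.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{monotone system} has finitely many unknown Lipschitz functions $\II\to\RR$. It consists of finitely many conditions of the forms
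\begin{enumerate}[(C1)]
\item $f\circ\alpha\le\tilde f\circ\beta$,
\item $f\circ\alpha-\tilde f\circ\beta+c\cdot\id$ is increasing.
\end{enumerate}
Here each of $f,\tilde f$ is an unknown or the zero function, $c$ is rational, and $\alpha,\beta\colon\II\to\II$ are strictly increasing affine maps with rational coefficients. The system is \emph{simple} if it has one unknown, the zero function does not occur, and all the maps $\alpha,\beta$ take values in $(0,1)$.
\end{definition}

Two conditions (C1) express an equality, and two conditions (C2) express that a function is constant. We can also require $f(1)=0$, by adding an unknown $\tilde f$ with $\tilde f(\frac u2)=f(u)$ and $\tilde f(\frac{1+u}2)=0$ for $u\in\II$. The condition $f(0)=0$ is obtained in the same way.

\begin{lemma}\label{le:word}
For every lower semicomputable $\omega\in(0,1]$ there is a word system such that the minimum of $x_1(\emptyset)$ over its solutions is $\omega$.
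\end{lemma}

\begin{proof}
The set $\mathcal{E}=\{(\nu_1,\nu_2)\in\NN_0^2\colon\nu_1<\omega\nu_2\}$ is computably enumerable. Take $P$ from Theorem~\ref{th:MRDP} and write
$$\nu_1\big(1-P(\nu)^2\big)=\sum_{|\gamma|\le D}p_\gamma\nu^\gamma,\qquad D\ge1.$$
For a word $w$ of length $|w|$ let $\nu(w)\in\NN_0^d$ count the occurrences of each letter, and let $e_1,\dots,e_d$ be the unit vectors. We introduce unknowns $y_\gamma$ for $|\gamma|\le D$, with the equations
$$y_\gamma(aw)=2^{-D}\sum_{j=0}^{\gamma_a}\binom{\gamma_a}{j}y_{\gamma-je_a}(w)$$
and the values $y_0(\emptyset)=1$ and $y_\gamma(\emptyset)=0$ for $\gamma\ne0$. Their only solution is $y_\gamma(w)=2^{-D|w|}\nu(w)^\gamma$, and it has values in $\II$ because $\nu_a(w)\le2^{|w|}$.

We add a second family $y'_\gamma$ with the same equations and values, except that $\xi=y_0'(\emptyset)\in\II$ is left free. Then $y'_\gamma=\xi y_\gamma$. The last unknown $s$ is subject to
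$$y'_{e_2}(w)-\sum_\gamma p_\gamma y_\gamma(w)=\Big(1+\sum_\gamma|p_\gamma|\Big)s(w).$$
This determines $s$, and $s\le1$ holds automatically. We have $s\ge0$ if and only if $\xi\nu_2\ge\nu_1(1-P(\nu)^2)$ for all $\nu\in\NN_0^d$. Where $P(\nu)\neq0$ this inequality is always true. So the system is solvable if and only if $\xi\nu_2\ge\nu_1$ on $\mathcal{E}$, that is, $\xi\ge\omega$. Take $x_1=y_0'$.
\end{proof}

A monotonicity condition compares only two functions, so it cannot express a sum directly. The next lemma gets around this by storing the summands on disjoint sets.

\begin{lemma}\label{le:mono}
Let a word system over $d$ letters be given, and put $b=d+1$. There is a monotone system with an unknown $f_1$, and an interval $[t_0,t_1]\subseteq\II$ with rational endpoints $t_0<t_1$, such that the following holds.
\begin{enumerate}[$(i)$]
\item Every solution of the monotone system yields a solution of the word system with $x_1(\emptyset)=b\,(f_1(t_1)-f_1(t_0))$.
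\item Every solution of the word system arises in this way from a solution in which $f_1$ is affine on $[t_0,t_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Normal form.} We first arrange that the unknowns are only required to be non-negative, and that each equation has the form
\begin{equation}\label{eq:normal}
\sum_{i\in J}\tilde x_i(w)=\kappa\qquad\text{for all }w.
\end{equation}
Here $J$ is a nonempty set of indices, $\kappa$ is rational, and $\tilde x_i(w)$ stands either for $x_i(w)$ or for $x_i(aw)/b$ with a fixed letter $a$.

To do so, give every unknown $x$ a complement $x^c$ by the equation $x+x^c=1$, which also enforces $x\le1$. For each original unknown $x$ and each letter $a$, add an unknown $y$ with its complement, and the equation $x(aw)/b+y^c(w)=1$. The original equations can now be written with integer coefficients in terms of values at $w$ alone. Replace each $-x$ by $x^c-1$. Then replace each multiple of an unknown $x$ by a sum of distinct copies $x'$, defined by $x'+x^c=1$. All new unknowns are determined by the old ones and have values in $\II$. Let $n$ be the resulting number of unknowns.

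\emph{Intervals.} Put $\pi_a(u)=(a-1+u)/b$ for $1\le a\le b$. For a word $w=a_1\cdots a_m$ over $\{1,\dots,d\}$ let
$$\pi_w=\pi_{a_1}\circ\dots\circ\pi_{a_m},\qquad G_w=\pi_w\big(\pi_b(\II)\big).$$
The intervals $G_w$ do not overlap. Their lengths $|G_w|=b^{-|w|-1}$ add up to $1$, and the endpoints of $G_w$ are $\pi_{wd}(1)$ and $\pi_w(1)$. Cut $G_w$ into $n$ consecutive intervals $S_1(w),\dots,S_n(w)$ of equal length, so that $\pi_a(S_j(w))=S_j(aw)$. Let $[t_0,t_1]=S_1(\emptyset)$.

\emph{The monotone system.} The unknowns are $f_i,e_i$ for $1\le i\le n$, two functions $z^+,z^-$, and two functions $v,s$ for each equation \eqref{eq:normal}. Within one equation we write $\tilde f_i=f_i$ if $\tilde x_i(w)=x_i(w)$, and $\tilde f_i=f_i\circ\pi_a$ if $\tilde x_i(w)=x_i(aw)/b$. The conditions are as follows, where $a$ runs over the letters.
\begin{enumerate}[(a)]
\item $0\preceq f_i\preceq e_i$ and $e_i\circ\pi_a\preceq e_i$, and $e_i$ is constant on $S_j(\emptyset)$ for $j\ne i$.
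\item $z^+\circ\pi_a\le z^+$, $z^-\le z^-\circ\pi_a$, and $z^+(1)=z^-(1)=0$.
\item For each equation, $z^-\le v\le z^+$, and $\tilde f_i\preceq v+\kappa\,\id$ for all $i\in J$.
\item For each equation, with $J=\{i_1,\dots,i_m\}$ and $\alpha_l(u)=(l-1+u)/m$, we have $s(0)=s(1)=0$ and $s\circ\alpha_l+\frac\kappa m\,\id\preceq\tilde f_{i_l}$ for $1\le l\le m$.
\item If $x_i(\emptyset)=c$ is prescribed, then $f_i$ is affine on $S_i(\emptyset)$ with increment $c/b$.
\end{enumerate}
All of these can be written in the forms (C1) and (C2).

$(i)$: Take a solution. By (a) and induction on $|w|$, the increasing function $e_i$ is constant on $S_j(w)$ for all $w$ and all $j\ne i$. Hence so is $f_i$. Define $x_i(w)\ge0$ by requiring that the increment of $f_i$ over $S_i(w)$ be $x_i(w)|G_w|$. The prescribed values hold by (e).

Fix an equation. For $i\in J$, the increments of $\tilde f_i$ over $S_i(w)$ and over $G_w$ both equal $\tilde x_i(w)|G_w|$. By (b) we have $z^+(\pi_w(1))\le0\le z^-(\pi_w(1))$ for all $w$. So by (c) the function $v$ vanishes at both endpoints of every $G_w$. The function $v+\kappa\,\id$ is increasing, and for $i\in J$ its increment over $S_i(w)$ is at least that of $\tilde f_i$. Therefore
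\begin{equation}\label{eq:pack}
\sum_{i\in J}\tilde x_i(w)\le\kappa\qquad\text{for all }w.
\end{equation}
On the other hand, the functions $\tilde f_i$ are Lipschitz and the intervals $G_w$ cover almost all of $\II$. Together with (d) this gives
$$\sum_w|G_w|\sum_{i\in J}\tilde x_i(w)=\sum_{i\in J}\big(\tilde f_i(1)-\tilde f_i(0)\big)\ge\kappa=\sum_w|G_w|\,\kappa.$$
Thus equality holds in \eqref{eq:pack} for every $w$.

$(ii)$: Take a solution of the word system. Let $f_i$ and $e_i$ vanish at $0$ and have derivatives $nx_i(w)$ and $n$, respectively, on each $S_i(w)$, and derivative $0$ almost everywhere else. Then (a) and (e) hold. For each equation put
$$v=\sum_{i\in J}\big(\tilde f_i-\tilde f_i(0)\big)-\kappa\,\id.$$
Its increment over each $G_w$ is zero. So $v$ vanishes on the set $Z$ obtained from $\II$ by removing the open intervals with the same endpoints as the $G_w$. Let $\lambda$ be a common Lipschitz constant of all the functions $v$, and put $z^\pm=\pm\lambda\dist(\cdot,Z)$. Since $1\in Z$ and $\pi_a(Z)\subseteq Z$, conditions (b) and (c) hold. Finally, let $s$ be the continuous function with $s(0)=0$ for which each difference $\tilde f_{i_l}-s\circ\alpha_l-\frac\kappa m\,\id$ is constant. Then $s(1)=\sum_{i\in J}(\tilde f_i(1)-\tilde f_i(0))-\kappa=0$, so (d) holds.
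\end{proof}

\begin{proposition}\label{pr:system}
Let $\omega\in(0,1]$ be lower semicomputable. There are a simple system $\SSS$, rationals $0<t_0<t_1<1$, and a solution $f_*$ with $f_*(0)=f_*(1)=0$, such that
$$\omega=f_*(t_1)-f_*(t_0)\le f(t_1)-f(t_0)$$
for every solution $f$ of $\SSS$. Moreover, one can add a condition {\rm(C2)} with fixed maps $\alpha,\beta$ and a rational constant $c=q$ so that the resulting simple system $\SSS_q$ has no solution if $q<\omega$, and is solved by $f_*$ if $q\ge\omega$.
\end{proposition}

\begin{proof}
Combine Lemmas~\ref{le:word} and~\ref{le:mono}, and multiply all the constants $c$ by $b$. This multiplies the solutions by $b$. Next, replace the zero function by a new unknown $f_0$ with the condition $f_0(u)=f_0(u/2)$. By continuity $f_0$ is constant, and subtracting this constant from all unknowns gives a solution of the previous system.

Now choose pairwise disjoint closed subintervals of $(0,1)$ with rational endpoints, one for each unknown. Regard the unknowns as the restrictions of a single function $f$ to these intervals, after increasing affine changes of variable. This gives $\SSS$. Let $[t_0,t_1]$ be the image of the interval from Lemma~\ref{le:mono}. To obtain $f_*$, apply Lemma~\ref{le:mono}\,$(ii)$ to a minimizing solution of the word system, and interpolate linearly on the rest of $\II$ with $f_*(0)=f_*(1)=0$.

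For the added condition let $\alpha$ map $\II$ onto the interval that carries $f_0$, and let $\beta$ map $\II$ onto $[t_0,t_1]$. For solutions of $\SSS$ the condition says that $q\cdot\id-f\circ\beta$ is increasing. It implies $f(t_1)-f(t_0)\le q$. It holds for $f_*$ when $q\ge\omega$, because $f_*$ is affine on $[t_0,t_1]$.
\end{proof}

\section{Copulas with three prescribed sections}\label{sec:three}

We now show that every simple system is encoded by the exact upper bound for three sections.

\begin{proposition}\label{pr:realize}
Let $\SSS$ be a simple system, let $0<t_0<t_1<1$ be rational, and let $H$ be a positive integer with $|c|\le H$ for all constants $c$ in $\SSS$. There are separated polygonal tracks $\varphi_1$, $\varphi_2=\id$, $\varphi_3$, compatible polygonal sections $g$, rational points $p,p'$, and rationals $\theta$, $\mu$, $\lambda>0$, such that $\cg(p)\le\theta$ and the following holds.
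\begin{enumerate}[$(i)$]
\item If $C\in\Cg$ and $C(p)=\theta$, then $\SSS$ has a solution $f$ with
$$C(p')\le\mu-\lambda\big(f(t_1)-f(t_0)\big).$$
\item If $f$ is an $H$-Lipschitz solution of $\SSS$ with $f(0)=f(1)=0$, then some $C\in\Cg$ satisfies $C(p)=\theta$ and $C(p')=\mu-\lambda(f(t_1)-f(t_0))$.
\end{enumerate}
If only the constants $c$ are varied within $[-H,H]$, then the tracks and $p$ stay fixed, while $g$ and $\theta$ can be computed from the constants.
\end{proposition}

\begin{remark}
With two tracks, each of the functions $A_1,A_2$ could be pushed to an extreme. With three tracks the middle function $A_2$ is constrained from both sides. To make $C(p)$ large, one has to make the negative variation of the function in \eqref{eq:up} small. We arrange that, at the extreme value, the deviation of $A_2$ from a reference function must repeat one pattern $f$ many times along the diagonal. The lowest track then compares different parts of consecutive copies of $f$.
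\end{remark}

\begin{proof}[Proof of Proposition~\ref{pr:realize}]
List the conditions of $\SSS$ as a sequence of pairs of maps $(\alpha_n,\beta_n)$, $1\le n\le N$. A condition (C1) contributes the pair $(\alpha,\beta)$. A condition (C2) contributes two consecutive pairs $(\alpha,\alpha)$ and $(\beta,\beta)$, and the index of the first is \emph{marked} with the constant $c$. Put
$$\ell=3N+6,\qquad J=[0,\ell],\qquad \iota(u)=\tfrac{1+u}3,$$
and fix an integer $M\ge\ell+6$.

To simplify the formulas, we identify $\II$ affinely with $[-3M,3M]$ and multiply the values of copulas, sections and splittings by $6M$. The sums in (S1) then equal $x+3M$, and the endpoints $-3M$ and $3M$ play the roles of $0$ and $1$, also in the definition of $V^\pm$. The unknown $f$ and the maps $\alpha_n,\beta_n,\iota$ are still defined on $[0,1]$, and $u$ always ranges over $[0,1]$.

\medskip\noindent\emph{Step 1: the tracks.}
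Let $T$ and $R$ be the polygonal homeomorphisms of $[-3M,3M]$ that fix the endpoints, satisfy $T(x)=x+3$ on $[-M,M]$ and $R(m)=m+1$ at the integers of $[-M,M]$, satisfy
\begin{equation}\label{eq:R}
\begin{aligned}
R(3n+\alpha_n(u))&=3n+1+\iota(u),\\
R(3n+1+\iota(u))&=3n+2+\iota(u),\\
R(3n+2+\iota(u))&=3n+3+\beta_n(u)
\end{aligned}
\end{equation}
for $1\le n\le N$, and are linear in between. They exist because $\alpha_n$ and $\beta_n$ take values in $(0,1)$. The tracks $\varphi_1=T$, $\varphi_2=\id$, $\varphi_3=R^{-1}$ are separated, and $T_1=T$, $T_2=R$. Let $r\ge1$ be the largest slope of $R$.

\medskip\noindent\emph{Step 2: auxiliary functions.}
Put $s=7H$. Let $\sigma$ be the polygonal function that vanishes outside $J$, satisfies
\begin{align*}
&\sigma(3n)=\sigma(3n+3)=0,\quad \sigma(3n+2)=2s&&\text{for }0\le n\le N+1,\\
&\sigma(3n+1)=0&&\text{for }1\le n\le N,\\
&\sigma(3n+1+\iota(u))=s+cu&&\text{if $n$ is marked with $c$},
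\end{align*}
and is linear in between. Let $Z$ be the union of the integers, the complement of $(0,\ell)$, and the three intervals on which $R$ is specified in \eqref{eq:R}, for all $1\le n\le N$. Put $\tau=3H(1+r)\dist(\cdot,Z)$. Both $\sigma$ and $\tau$ are non-negative. For any function $a$ we write
$$E=\sigma-a\circ T+a,\qquad F=\tau+a\circ R-a.$$

Given $f$ as in $(ii)$, let $a=a_f$ be the function that vanishes at the integers, satisfies
\begin{align*}
&a(3n+u)=f(u)&&\text{for }1\le n\le N+1,\\
&a(3n+1+\iota(u))=a(3n+2+\iota(u))=f(\alpha_n(u))&&\text{for }1\le n\le N,
\end{align*}
and is linear in between. It is $3H$-Lipschitz and vanishes outside $[3,3N+4]$. The conditions (C1) and \eqref{eq:R} give $a\circ R-a\ge0$ on $Z$. As $a\circ R-a$ is $3H(1+r)$-Lipschitz, we have $F\ge0$.

The function $a\circ T-a$ is $6H$-Lipschitz, and it vanishes at the integers and outside $J$. We claim that
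\begin{equation}\label{eq:shape}
E\text{ is increasing on }[3n,3n+2]\text{ and decreasing on }[3n+2,3n+3],\quad 0\le n\le N+1.
\end{equation}
On $[3n,3n+1]$ with $1\le n\le N$ we have $E=0$. If $n$ is marked, and $\alpha,\beta,c$ come from the corresponding condition (C2), then
\begin{equation}\label{eq:marked}
E(3n+1+\iota(u))=s+cu+f(\alpha(u))-f(\beta(u)),
\end{equation}
which is increasing in $u$. Everywhere else on $J$ the slope of $\sigma$ has the required sign and absolute value at least $7H$. This proves \eqref{eq:shape}. In particular $E\ge0$.

\medskip\noindent\emph{Step 3: the sections.}
In this step $a$ is either the zero function or one of the functions $a_f$. In both cases $E\ge0$ and $F\ge0$, and $E$ vanishes outside $J$ and at the multiples of $3$. Put $\Xi(x)=\frac1{2r}\min\{x^+,\ell+1\}$. For a small rational $\varepsilon>0$ define
\begin{align*}
X_1&=\varepsilon V^-E,& Y_1&=\varepsilon\,(V^+E)\circ T^{-1},\\
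X_2&=\Xi+\varepsilon a,& Y_2&=\Xi\circ R-\varepsilon\tau+\varepsilon a,\\
X_3(x)&=(x-M)^+,& Y_3(y)&=\min\{y,-M\}+3M,\\
X_0(x)&=\min\{x,M\}+3M-X_1(x)-X_2(x),& Y_0(y)&=(y+M)^+-Y_1(y)-Y_2(y).
\end{align*}
We check that this is a splitting. Condition (S1) is immediate, since $E$ vanishes at both ends.

The functions $X_1,X_2,Y_1,Y_2$ vanish to the left of $-M$ and are constant to the right of $M$. The slopes of $\Xi$ and $\Xi\circ R$ lie in $[0,\frac12]$. On $J$ these slopes, and also $\Xi\circ R-\Xi$, are bounded below by a positive constant. The functions $a,\tau,E$ vanish outside $J$, and their Lipschitz constants are bounded in terms of $H$ and $r$. We can therefore fix $\varepsilon$, independently of $f$ and of the constants $c$, so that all eight functions are increasing and $X_2\le Y_2$.

Five conditions in (S2) remain. Two of them follow from
\begin{equation}\label{eq:EF}
Y_1\circ T-X_1=\varepsilon E,\qquad X_2\circ R-Y_2=\varepsilon F.
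\end{equation}
Next, $Y_1\le X_1$. For $0\le x\le\ell+3$ choose a multiple $t$ of $3$ in $[x-3,x]$. Since $E(t)=0$,
$$Y_1(x)=\varepsilon V^+E(x-3)\le\varepsilon V^+E(t)=\varepsilon V^-E(t)\le X_1(x),$$
and for other $x$ the two functions are equal. The inequality $X_3\circ R\le Y_3$ holds because its left side vanishes for $x\le-M$, while its right side equals $2M$ for $x\ge-M$. Finally, $Y_0\circ T\le X_0$ follows from $Y_1\circ T\ge X_1$, $Y_2\circ T\ge X_2$ and $(T(x)+M)^+\le\min\{x,M\}+3M$.

Put $A^0=\Xi+X_3$, so that $A_2=A^0+\varepsilon a$. The diagonal section is $g_2=\id+3M-Y_2-Y_3+A_2$, in which $a$ cancels. By \eqref{eq:up}, \eqref{eq:low} and \eqref{eq:EF},
\begin{equation}\label{eq:h}
h_1=A^0\circ T-A^0+\varepsilon\sigma,\qquad h_2=A^0\circ R-A^0-\varepsilon\tau.
\end{equation}
Since $g_1=g_2\circ T-h_1$ and $g_3\circ R=g_2+h_2$, the sections do not depend on $a$. We take them as $g$. They are polygonal, and the choice $a=0$ shows that they are compatible. Define
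\begin{align*}
p&=(0,\ell+3),& \theta&=g_1(\ell)-A^0(\ell)+A^0(0)-2\varepsilon s(N+2),\\
p'&=(3+t_0,3+t_1),& \mu&=g_2(3+t_1)-A^0(3+t_1)+A^0(3+t_0),
\end{align*}
and $\lambda=\varepsilon$. The constants $c$ enter only through $\sigma$, which gives the last sentence of the proposition.

\medskip\noindent\emph{Step 4: the estimate $\cg(p)\le\theta$ and claim $(i)$.}
Let $C\in\Cg$. By Proposition~\ref{pr:split} there is a splitting with sections $g$ and $C\le C_*$. From now until the end of this step, $X_j,Y_j,A_i$ refer to this splitting. Define the Lipschitz function $a=(A_2-A^0)/\varepsilon$. By \eqref{eq:up}, \eqref{eq:low} and \eqref{eq:h}, the identities \eqref{eq:EF} hold again. So $E\ge0$ and $F\ge0$ by (S2).

As $\tau$ vanishes at the integers, $F\ge0$ gives $a(m)\le a(m+1)$ for $0\le m\le\ell+2$. As $\sigma$ vanishes at the multiples of $3$, the inequality $E\ge0$ gives $a(3n+3)\le a(3n)$ for $0\le3n\le\ell$. Hence $a$ is constant on the integers of $[0,\ell+3]$, and $E=\sigma$ at the integers of $J$. In particular, $E$ drops by $2s$ from $3n+2$ to $3n+3$ for each $0\le n\le N+1$. Both $X_1$ and $X_1+\varepsilon E=Y_1\circ T$ are increasing, so \eqref{eq:jordan} yields
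\begin{equation}\label{eq:var}
X_1(\ell)-X_1(0)\ge\varepsilon\big(V^-E(\ell)-V^-E(0)\big)\ge2\varepsilon s(N+2).
\end{equation}
We have $A_1=A_2+X_1$ and $a(\ell)=a(0)$. So \eqref{eq:ci} gives
\begin{equation}\label{eq:cp}
C(p)\le c_1(p)=g_1(\ell)-A^0(\ell)+A^0(0)-\big(X_1(\ell)-X_1(0)\big)\le\theta.
\end{equation}

Suppose that $C(p)=\theta$. Then equality holds throughout \eqref{eq:var}, so $E$ has no negative variation on any of the intervals $[3n,3n+2]$, $0\le n\le N+1$. That is, $E$ is increasing on them. For $1\le n\le N$ we have $E(3n)=E(3n+1)=0$, so $E$ vanishes on $[3n,3n+1]$. As $\sigma$ also vanishes there, the function $f(u)=a(3n+u)$ is the same for all $1\le n\le N+1$.

On $Z$ the inequality $F\ge0$ reads $a\le a\circ R$. By \eqref{eq:R}, for $1\le n\le N$,
$$f(\alpha_n(u))\le a(3n+1+\iota(u))\le a(3n+2+\iota(u))\le f(\beta_n(u)).$$
Thus $f$ satisfies all conditions (C1). If $n$ is marked, then these inequalities are equalities for both $n$ and $n+1$, so \eqref{eq:marked} holds. Its left side is increasing, so $f$ satisfies all conditions (C2) as well. Finally, by \eqref{eq:ci},
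\begin{equation}\label{eq:cpp}
C(p')\le c_2(p')=\mu-\varepsilon\big(f(t_1)-f(t_0)\big).
\end{equation}

\medskip\noindent\emph{Step 5: claim $(ii)$.}
Take the splitting of Step 3 with $a=a_f$, and let $C=C_*$. By \eqref{eq:shape} equality holds in \eqref{eq:var}, so the identity in \eqref{eq:cp} gives $c_1(p)=\theta$. The point $p$ lies above $\varphi_1$, and
$$c_0(p)-c_1(p)=X_0(0)-Y_0(\ell+3)\ge X_0(-M)-Y_0(M)\ge0.$$
Hence $C(p)=\theta$ by Proposition~\ref{pr:split}.

The point $p'$ lies between $\varphi_1$ and the diagonal. The function $X_1$ is constant on $[3,4]$, since $E$ vanishes there. Therefore
$$c_1(p')-c_2(p')=X_1(3+t_0)-Y_1(3+t_1)=X_1(3+t_1)-Y_1(3+t_1)\ge0,$$
and equality holds in \eqref{eq:cpp}. Rescaling to the unit square keeps all the data rational and completes the proof.
\end{proof}

We can now prove the main result. Its first part should be compared with Corollary~\ref{co:alg}.

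\begin{theorem}\label{th:three}
\begin{enumerate}[$(i)$]
\item There are three separated polygonal tracks, the middle one being the diagonal, and a rational point $p$ with the following property. No algorithm decides, given compatible polygonal sections $g$ and a rational number $\theta$, whether $\cg(p)\ge\theta$.
\item Consider the numbers
\begin{equation}\label{eq:value}
\max\{C(p')\colon C\in\Cg,\ C(p)=\theta\},
\end{equation}
where $g$ consists of polygonal sections along three separated polygonal tracks, $p,p',\theta$ are rational, and the set is nonempty. Every such number is upper semicomputable. Conversely, for every upper semicomputable $\rho$ there are rationals $\lambda>0$ and $\mu$ such that $\lambda\rho+\mu$ is of this form. In particular, some of these numbers are not computable.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$: Choose $\omega\in(0,1]$ that is lower semicomputable and not computable, and take $\SSS_q$ and $f_*$ from Proposition~\ref{pr:system}. Fix an integer $H\ge1$ that bounds the constants of $\SSS$ and the Lipschitz constant of $f_*$. Apply Proposition~\ref{pr:realize} to $\SSS_q$ for rational $q\in[0,1]$. The tracks and $p$ do not depend on $q$, and $g$ and $\theta$ are computable from $q$. We have $\cg(p)\ge\theta$ if and only if some $C\in\Cg$ has $C(p)=\theta$, and this happens if and only if $q\ge\omega$. An algorithm as in the statement would therefore compute $\omega$ by bisection.

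$(ii)$: Let $b_n$ be the maximum of $C(p')$ when we prescribe only $C(p)=\theta$ and the values $g_i(x)$ for $x\in2^{-n}\ZZ\cap\II$. All the points involved lie on a finite rational grid. Any non-negative masses on the cells of this grid with the correct row and column sums come from a copula. So $b_n$ is the value of a finite linear program with rational coefficients, and it can be computed from $n$. By compactness of the set of copulas and continuity of the sections, $b_n$ decreases to \eqref{eq:value}.

Conversely, let $\rho$ be upper semicomputable, and choose an integer $m$ with $\omega=m-\rho\in(0,1]$. Take $\SSS$, $t_0$, $t_1$ and $f_*$ from Proposition~\ref{pr:system}, and apply Proposition~\ref{pr:realize} with $H$ as above. Part $(i)$ of that proposition shows that \eqref{eq:value} is at most $\mu-\lambda\omega$, and part $(ii)$ with $f=f_*$ shows that this value is attained. It equals $\lambda\rho+(\mu-\lambda m)$.
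\end{proof}

The proof has two further consequences, one for existence problems and one for numerical work.

\begin{corollary}
\begin{enumerate}[$(i)$]
\item No algorithm decides whether there is a copula with three given polygonal sections along polygonal tracks and a given rational value at one rational point.
\item For some fixed data of this kind and some rational point $p'$, the discretized bounds $b_n$ converge to the exact upper bound at $p'$, but their errors are not bounded by any computable sequence of rationals tending to zero.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim was shown in the proof of Theorem~\ref{th:three}\,$(i)$. For the second, take data for which \eqref{eq:value} is not computable. A computable error bound, together with the numbers $b_n$, would make it computable.
\end{proof}

\begin{remark}
The integer $M$ in the proof of Proposition~\ref{pr:realize} can be taken as large as we like. So the three tracks in Theorem~\ref{th:three} can be placed in any neighbourhood of the diagonal. The reflection $C(x,y)\mapsto x-C(x,1-y)$ turns Theorems~\ref{th:two} and~\ref{th:three} into the corresponding statements on exact lower bounds for sections along decreasing curves.

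Both the undecidability of existence and the noncomputable value use the additional point $p$. We do not know whether compatibility of three polygonal sections alone is decidable, or whether their exact upper bound at a rational point is always a computable number.
\end{remark}

\end{document}
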